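# Sharp Conditions for Travelling and Frozen Waves in Spatial Replicators from Biased Cycles of Any Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** The biased Volterra lattice is a replicator system on the directed $n$-cycle with a bias $a>-1$. Visomirski and Griffin found travelling waves in its spatial version for $n=5,6$, observed stationary "frozen waves" for $n=4,6,8$, and made conjectures for general $n$. We settle these conjectures. Periodic travelling waves exist if and only if $a<0$, or $a>0$ and $n\ge5$. In particular, they exist in the 4-cycle, where they were thought to be absent. We compute the first Lyapunov coefficient, up to a positive factor, at every Hopf point. When $a>0$ or $n$ is odd, we show that a ring carries a travelling wave with equal mean abundances exactly when its length exceeds an explicit threshold. This global result rests on a classification of stationary solutions in any dimension: every frozen wave has $n$ even and $a<0$, and consists of two niches governed by the Allen–Cahn equation. Under periodic boundary conditions, all frozen waves are unstable, and their combined basin is meagre and Gaussian null.

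## 1. Introduction

The replicator equation [1, 2] models the proportions of interacting species, and Vickers [3] made it spatial by adding diffusion. For the biased directed $n$-cycle, Vickers' equation is

$$
\partial_tu_j=D\nabla^2u_j+u_j(g_j-aC),\qquad g_j=(1+a)u_{j-1}-u_{j+1},\qquad C=\sum_ju_ju_{j+1}. \tag{1}
$$

Throughout, $n\ge3$, $a>-1$, $D>0$, indices are taken modulo $n$, and $\mathbf u$ takes values in the unit simplex. In one dimension, a solution $\mathbf u(x+ct)$ satisfies

$$
cu_j'=Du_j''+u_j(g_j-aC). \tag{2}
$$

A *travelling wave* is a non-constant periodic solution of (2) with $c\neq0$; we do not consider fronts. A *frozen wave* is a non-constant stationary solution of (1). A periodic profile is *balanced* if every species has spatial mean $1/n$.

Griffin, Mummah and deForest [4] found a Hopf bifurcation in (2) for $n=3$ and $a<0$. Griffin, Feng and Wu [5] treated a three-species model with higher-order interactions. Visomirski and Griffin [6] introduced the family (1) and located Hopf points for $n=5,6$. They conjectured that:

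- a Hopf bifurcation with a limit cycle occurs when $n$ is odd and $a<0$, and when $n\ge5$ and $a>0$ (their Conjecture 1);
- sinusoidal two-niche data in an even cycle evolve to a frozen wave (their Conjecture 2).

They also suggested that travelling waves are absent when $n=4$ or $a=0$, and that frozen waves attract a set of initial data of positive measure.

The construction of small wave trains from an unstable focus goes back to Kopell and Howard [7]. Postlethwaite and Rucklidge [8] studied long waves in a three-species Lotka–Volterra model, and Spadaro, Verzini and Zilio [9] construct cyclically symmetric rotating waves in a segregated competition model. Odd and even niches appear in lattice simulations as defensive alliances [10]. Girardin and Griette [11] exclude stationary patterns in related systems under a spectral sign condition. Our classification also covers the case of an unstable interior fixed point.

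In this paper we determine exactly which pairs $(n,a)$ admit travelling waves (Corollary 8). We go beyond the local theory by constructing waves on every ring longer than a Hopf wavelength (Theorem 6), with a matching non-existence result (Proposition 3). We prove Conjecture 1, with a necessary qualification at $n=3$ (Theorem 5). We classify all frozen waves (Theorem 9) and find the exact range in which Conjecture 2 holds (Theorem 11). Of the three informal suggestions, the one about $a=0$ is true and the other two are false.

Section 2 collects the aspatial facts we need. Section 3 treats travelling waves. Section 4 treats frozen waves and is logically independent of Section 3. Section 5 lists what remains open.

## 2. Aspatial Analysis: Modes and Niches

Let $\Theta=\{2\pi l/n:1\le l\le n-1\}$. The vectors $(e^{-ij\theta})_j$, $\theta\in\Theta$, span the complexified tangent space of the simplex. They are eigenvectors of the interaction matrix, with eigenvalues

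$$
\lambda(\theta)=(1+a)e^{i\theta}-e^{-i\theta}=a\cos\theta+i(2+a)\sin\theta .
$$

On this tangent space, the Jacobian at $\mathbf u^*=(1/n,\dots,1/n)$ has eigenvalues $\lambda(\theta)/n$. Put

$$
\gamma_*=\max_{\theta\in\Theta}a\cos\theta=
\begin{cases}a\cos(2\pi/n),&a\ge0,\\ |a|\cos(\pi/n),&a<0,\ n\text{ odd},\\ |a|,&a<0,\ n\text{ even}.\end{cases}
$$

Thus $\gamma_*>0$ exactly when $a<0$, or $a>0$ and $n\ge5$. In that case set

$$
L_*=2\pi\sqrt{nD/\gamma_*}.
$$

Expanding $\mathbf u-\mathbf u^*$ in the eigenvectors gives

$$
-\sum_j(g_j-aC)=a(nC-1)\le\frac{\gamma_*}{n}\sum_j(nu_j-1)^2. \tag{3}
$$

Call $\theta\in\Theta$ *admissible* if $0<\theta<\pi$ and $a\cos\theta>0$. For such an angle set

$$
L_\theta=2\pi\sqrt{\frac{nD}{a\cos\theta}},\qquad c_\theta=(2+a)\sin\theta\sqrt{\frac{D}{na\cos\theta}}.
$$

Admissible angles exist exactly when $\gamma_*>0$ and $n\ne4$.

For even $n$, the *two-niche states* have $u_j=(1+w)/n$ for odd $j$ and $u_j=(1-w)/n$ for even $j$. They form an invariant set on which $C=(1-w^2)/n$, and there (1) becomes the Allen–Cahn equation

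$$
\partial_tw=D\nabla^2w-\frac anw(1-w^2). \tag{4}
$$

For stationary solutions, the habitat $\Omega$ is a flat torus, or a smooth bounded connected domain with Neumann conditions, in any dimension. The boundary of the simplex carries no waves.

**Lemma 1.** *In a travelling or frozen wave, every $u_j$ is strictly positive.*

*Proof.* By the strong maximum principle and Hopf's boundary lemma, each $u_j$ is positive or identically zero. Suppose some species is absent. If no two adjacent species are present, all reaction terms vanish and the solution is constant.

Otherwise take a maximal run $p,\dots,q$ of present species, with $q>p$. Then $g_p<0<g_q$, and $\phi=\log(u_q/u_p)$ satisfies

$$
D\nabla^2\phi+D\nabla\log(u_pu_q)\cdot\nabla\phi-c\phi'=g_p-g_q<0,
$$

where the term $c\phi'$ is absent for a frozen wave. This is impossible at an interior minimum of $\phi$, and Hopf's lemma excludes a boundary minimum. ∎

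## 3. Travelling Wave Solutions in Cycles with Bias

Write $\langle\cdot\rangle$ for the mean over a period $L$, and let $k=2\pi/L$.

### Necessary Conditions

Divide (2) by $u_j$, average, and sum over $j$. Every positive periodic solution then satisfies

$$
\mathcal E(\mathbf u):=D\sum_j\big\langle(u_j'/u_j)^2\big\rangle-a\langle nC-1\rangle=0. \tag{5}
$$

We combine this with a known sharp inequality for the Schwarzian derivative of a circle diffeomorphism (see [12, 13, 14]). We include a short proof because we need the equality case.

**Lemma 2.** *Let $\rho>0$ be $C^1$ and $2\pi$-periodic with mean $1$. Then $\langle(\rho'/\rho)^2\rangle\ge\langle(\rho-1)^2\rangle$. Equality forces $\rho(s)=1+2\operatorname{Re}\sum_{m\ge1}\zeta^me^{ims}$ for some $|\zeta|<1$.*

*Proof.* Let $y=\int_0^s\rho$ and $F=\rho^{1/2}e^{is/2}$. As a function of $y$, $F$ changes sign under a shift by $2\pi$. Hence $\int|F_y|^2dy\ge\frac14\int|F|^2dy$ over $[0,2\pi]$. In the variable $s$ this reads $\langle(\rho'/\rho)^2\rangle+1\ge\langle\rho^2\rangle$, which is the inequality.

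Equality forces $F$ to be a combination of $e^{\pm iy/2}$. Then $e^{is}=F/\bar F$ is an orientation-preserving Möbius function of $e^{iy}$. So $\rho=dy/ds$ is a Poisson kernel. ∎

**Proposition 3.**

*(i) If $\gamma_*\le0$, every periodic solution of (2) is constant.*

*(ii) If $\gamma_*>0$ and $L\le L_*$, the only balanced $L$-periodic solution of (2) is $\mathbf u^*$. Moreover, every $L$-periodic solution of (1) that stays balanced converges uniformly to $\mathbf u^*$.*

*Proof.* Part (i) follows from Lemma 1, (3) and (5).

For (ii), let $\mathbf u$ be any positive balanced profile. Apply Lemma 2 to each $nu_j$, rescaled to period $2\pi$. With (3) this gives

$$
\mathcal E(\mathbf u)\ge\Big(Dk^2-\frac{\gamma_*}{n}\Big)\sum_j\big\langle(nu_j-1)^2\big\rangle\ge0 .
$$

If $\mathcal E(\mathbf u)=0$, each $nu_j$ is a Poisson kernel with some parameter $\zeta_j$. Since $\sum_ju_j=1$, we have $\sum_j\zeta_j^m=0$ for all $m\ge1$. Newton's identities give $\zeta_j=0$ for all $j$, so $\mathbf u=\mathbf u^*$. With (5), this proves the first claim.

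A balanced solution of (1) is positive for $t>0$, and $\frac d{dt}\sum_j\langle\log u_j\rangle=\mathcal E(\mathbf u)$. Its orbit for $t\ge1$ is precompact in $C^1$. Its $\omega$-limit set is invariant and balanced, so it consists of positive profiles. LaSalle's principle gives the second claim. ∎

The data $u_j=\frac1n[1+\sin(x-2\pi j/n)]$ used in [6] stay balanced by symmetry. For $n=5$, $a=\frac12$ and $L=2\pi$, they therefore decay whenever $D\ge(\sqrt5-1)/40\approx0.0309$. So the wave shown in [6, Fig. 5] for $D=1/30$ must be a slow transient.

### Reduction to a Single Profile

Assume $a\ne0$ and fix $\theta\in\Theta\cap(0,\pi)$. Let $J=\{m\ge1:m\theta\notin2\pi\mathbb Z\}$. Let $H$ be the closed subspace of $H^1(\mathbb R/2\pi\mathbb Z)$ consisting of the functions

$$
v(s)=2\operatorname{Re}\sum_{m\in J}v_me^{ims},\qquad\|v\|^2=\sum_{m\in J}m^2|v_m|^2<\infty .
$$

We seek waves of the form

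$$
u_j(z)=\frac1n\big[1+v(kz-j\theta)\big],\qquad v\in H,\quad 1+v>0. \tag{6}
$$

These take values in the simplex and are balanced. Define

$$
\mathcal Av(s)=(1+a)v(s+\theta)-v(s-\theta),\qquad \Pi f(s)=\frac1n\sum_jf(s-j\theta).
$$

Then $H=\ker\Pi$. With $\delta=nDk^2$ and $\omega=nck$, equation (2) becomes

$$
\omega v'-\delta v''=(1+v)\big[\mathcal Av-\Pi(v\mathcal Av)\big]. \tag{7}
$$

Solutions in $H$ with $\delta>0$ are smooth. Substituting $v=rf$ and dividing by $r$ gives

$$
\Lambda_mf_m=N(r,f)_m\quad(m\in J),\qquad \Lambda_m=\delta m^2+i\omega m-\lambda_m,\qquad\lambda_m=\lambda(m\theta), \tag{8}
$$

where

$$
N(r,f)=r\big[f\mathcal Af-\Pi(f\mathcal Af)\big]-r^2f\,\Pi(f\mathcal Af).
$$

This is a polynomial map from $\mathbb R\times H$ to $H$. The factor $\Lambda_m$ vanishes at $\omega_m=\operatorname{Im}\lambda_m/m$, $\delta_m=\operatorname{Re}\lambda_m/m^2$. The next lemma allows the singular value $\delta_m=0$, which we need for the 4-cycle.

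**Lemma 4.** *Suppose $\omega_m>0$ and $\delta_m\ge0$. For each small $r=\epsilon\ge0$, (8) has exactly one solution with $f=2\cos ms+h$, $h_m=0$, and $(h,\omega,\delta)$ in a fixed neighbourhood of $(0,\omega_m,\delta_m)$. This solution is continuous in $\epsilon$. For $m=1$,*

$$
\delta+i\omega=\lambda_1+Z\epsilon^2+O(\epsilon^3),\qquad Z=\frac{(\lambda_2+\bar\lambda_1)\lambda_1}{E}-2\delta_1,\qquad E=4\delta_1+2i\omega_1-\lambda_2. \tag{9}
$$

*Proof.* Suppose $\Lambda_l$ also vanishes at $(\omega_m,\delta_m)$, and let $t=l/m$. Then $\cos l\theta=t^2\cos m\theta$ and $\sin l\theta=t\sin m\theta$. Adding squares gives $t=1$.

Since also $|\Lambda_l|\ge\omega l-|\lambda_l|$, there is $\eta>0$ with $|\Lambda_l|\ge\eta l$ for all $l\ne m$ and all nearby $(\omega,\delta)$. The multipliers $\Lambda_l^{-1}$ are therefore bounded and Lipschitz in $(\omega,\delta)$, uniformly in $l$. Write (8) as

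$$
h_l=\Lambda_l^{-1}N(\epsilon,f)_l\quad(l\ne m),\qquad \delta m^2+i\omega m=\lambda_m+N(\epsilon,f)_m .
$$

Both $N$ and its Lipschitz constant in $f$ are $O(\epsilon)$. So this is a contraction for $(h,\omega,\delta)$, which proves the first two claims.

For $m=1$, we have $N(\epsilon,2\cos s)=2\epsilon\operatorname{Re}(\lambda_1e^{2is})+O(\epsilon^2)$. Hence $h=2\epsilon\operatorname{Re}(\lambda_1e^{2is}/E)+O(\epsilon^2)$. To leading order, the quadratic part of $N$ then contributes $\epsilon^2(\lambda_2+\bar\lambda_1)\lambda_1/E$ to the first harmonic. The cubic part contributes $-2\delta_1\epsilon^2$. This is (9). ∎

### Hopf Bifurcations for All $n$

Regard (2) as a first-order system on $\{\sum u_j=1,\ \sum u_j'=0\}$.

**Theorem 5.** *For every admissible $\theta$, (2) has a simple, transversal Hopf bifurcation from $\mathbf u^*$ at $c=c_\theta$, with limiting period $L_\theta$. The first Lyapunov coefficient has the sign of $-(2\cos\theta+1)/\cos\theta$. In particular, a limit cycle bifurcates whenever $\theta\ne2\pi/3$.*

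*Proof.* The eigenvalues $\nu$ at $\mathbf u^*$ solve $D\nu^2-c\nu+\lambda(\varphi)/n=0$ with $\varphi\in\Theta$. None is zero. For $c,k>0$, the number $\nu=ik$ is a root exactly when $\varphi$ is admissible, $c=c_\varphi$ and $k=2\pi/L_\varphi$.

The function $\sin^2\varphi/|\cos\varphi|$ is strictly monotone in $|\cos\varphi|$, so distinct admissible angles give distinct speeds. At $c_\theta$ there is therefore exactly one imaginary pair, and it is simple. It crosses transversally, since

$$
\operatorname{Re}\frac{d\nu}{dc}=\operatorname{Re}\frac{ik}{2iDk-c}=\frac{2Dk^2}{c^2+4D^2k^2}>0 .
$$

The bifurcating orbits are those of Lemma 4 with $m=1$. Since $c^2=D\omega^2/(n\delta)$, (9) gives

$$
c^2=c_\theta^2\big(1+b\epsilon^2+O(\epsilon^3)\big),\qquad b=\frac{2\operatorname{Im}Z}{\omega_1}-\frac{\operatorname{Re}Z}{\delta_1}.
$$

By the Hopf normal form [15], the first Lyapunov coefficient is a negative multiple of $b$.

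Put $\kappa=\cos\theta$ and $\gamma=a(2\kappa^2-1)$. Then $\delta_1=a\kappa$, $\omega_1^2=(2+a)^2(1-\kappa^2)$, $\lambda_2=\gamma+2i\kappa\omega_1$ and $E=4\delta_1-\gamma+2i\omega_1(1-\kappa)$. Multiplying out gives $(\lambda_2+\bar\lambda_1)\bar E=P_1+i\omega_1P_2$, where

$$
P_1=(\delta_1+\gamma)(4\delta_1-\gamma)+2\omega_1^2(2\kappa-1)(1-\kappa),\qquad P_2=(10\kappa-6)\delta_1-\gamma .
$$

Therefore

$$
\begin{aligned}
|E|^2b&=2|E|^2+P_1+(2\delta_1+\omega_1^2/\delta_1)P_2\\
&=a^2(4\kappa^4-10\kappa^3+20\kappa^2+15\kappa+1)+\omega_1^2(4\kappa^3-2\kappa^2+1)/\kappa\\
&=\frac{2\kappa+1}{\kappa}\Big[a^2(1-\kappa+14\kappa^2-4\kappa^3)+4(1+a)(1-\kappa^2)(1-2\kappa+2\kappa^2)\Big].
\end{aligned}
$$

Both terms in the last bracket are positive for $|\kappa|<1$. ∎

For $n\ge5$, take $\theta=2\pi/n$ if $a>0$, and $\theta=\pi-\pi/n$ if $a<0$ and $n$ is odd. The Lyapunov coefficient is negative in both cases, so the limit cycle attracts within the centre manifold. This proves Conjecture 1 of [6] for $n\ge5$.

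For $n=3$ the degeneracy is real. Solutions of $u_j'=\sigma u_j(u_{j-1}-u_{j+1})$ satisfy $u_j''=\sigma^2u_j(u_{j-1}+u_{j+1}-2C)$. They therefore solve (2) when $D\sigma^2=-a/2$ and $c\sigma=1+a/2$. The bifurcating orbits all have the same speed and are not isolated. Hence for $n=3$ the conjecture holds only if "limit cycle" is read as "periodic orbit".

### Waves on Every Ring Above the Hopf Wavelength

We now leave the neighbourhood of the bifurcation. The index count below follows the method of global Hopf bifurcation and equivariant degree [16, 17]. The main difficulty is to prevent the speed from reaching zero. For this we use Theorem 9 and Lemma 10 from Section 4.

**Theorem 6.** *Let $\theta$ be admissible. For every $L>L_\theta$ there is an $L$-periodic travelling wave of the form (6) with $c>0$.*

*Proof.* Let $\delta^\circ=nD(2\pi/L)^2$, so that $0<\delta^\circ<\delta_1$. Suppose there is no such wave. Define

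$$
\mathcal O=\{(r,\omega,\delta,f)\in[0,\infty)\times\mathbb R\times(0,\infty)\times H:\ \|f\|=1,\ 1+rf>0\}.
$$

Let $\mathcal Z\subset\mathcal O$ be the solution set of (8). Let $Y$ be the closure in $\mathbb R^3\times H$ of $\mathcal Z\cap\{r>0,\ \omega>0,\ \delta>\delta^\circ\}$. Both sets are invariant under translation in $s$.

The points of $\mathcal Z$ with $r=0$ and $\omega>0$ form circles $\Gamma_m$, on which $(\omega,\delta)=(\omega_m,\delta_m)$ and $f$ is a pure $m$-th harmonic. By Lemma 4, $\Gamma_1\subset Y$.

*Step 1: $Y$ is a compact subset of $\mathcal Z$.* For the solutions $v=rf$ defining $Y$, we have $0<1+v<n$. Proposition 3 gives $\delta<\gamma_*$. Squaring and averaging (7) gives

$$
\omega^2\langle v'^2\rangle+\delta^2\langle v''^2\rangle\le K\langle v^2\rangle\le K\langle v'^2\rangle,\qquad K=K(n,a).
$$

Thus $\omega$ and $r$ are bounded, and $f$ is bounded in $H^2$. So $Y$ is compact.

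At a limit point, $1+v$ is non-negative, has mean $1$, and by (7) solves a homogeneous linear second-order ODE. A zero would be a double zero and would force $1+v\equiv0$. Hence $Y\subset\mathcal Z$.

*Step 2: $\omega>0$ on $Y$.* A point of $Y$ with $\omega=0$ gives a positive stationary solution that is a limit of travelling waves whose speeds tend to zero. If $r>0$, Theorem 9 shows that $n$ is even and $a<0$. If $r=0$, some $\Lambda_m$ vanishes, so $\cos m\theta=-1$ and $\delta m^2=-a$. Again $n$ is even and $a<0$. Both cases contradict Lemma 10.

*Step 3: $Y$ is open in $\mathcal Z$.* At a point of $Y$ with $r>0$, we have $\omega>0$, so $\delta>\delta^\circ$ by our supposition. These conditions are open.

Near a circle $\Gamma_m\subset Y$, the set $\mathcal Z$ consists of the normalised translates of the single curve in Lemma 4. For small $\epsilon>0$ this curve has $\omega>0$, so $\delta-\delta^\circ$ does not vanish on it and has constant sign. The sign is positive because $\Gamma_m\subset Y$. Hence this part of the curve lies in $Y$.

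*Step 4: counting zeros.* By Steps 1 and 3, $Y$ has a small translation-invariant neighbourhood $\mathcal U$ whose closure lies in $\mathcal O$, has $\delta\geq\delta^\circ/2$, and meets $\mathcal Z$ only in $Y$.

Truncate both $f$ and the equations (8) to $J_0=J\cap[1,m_0]$. Truncated solutions in $\overline{\mathcal U}$ are bounded in $H^2$, uniformly in $m_0$. As $m_0\to\infty$ they can therefore accumulate only on $Y$. Fix $m_0$ so large that none lies on the relative boundary of $\mathcal U$.

For $\xi$ in the unit sphere of $\mathbb C^{J_0}$, let $f(\xi)$ be the unit vector of $H$ obtained by normalising the coefficients $(\xi_l^{\,l})_{l\in J_0}$. Replacing $\xi$ by $e^{i\tau}\xi$ translates $f$ by $\tau$. Hence, for each $r$,

$$
\big(\Lambda_lf_l-N(r,f)_l\big)_{l\in J_0}
$$

is a section of a complex vector bundle of rank $d=|J_0|$. Its base is $\{\delta+i\omega:\delta>0\}\times\mathbb{CP}^{d-1}$, an oriented manifold of real dimension $2d$.

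The zeros coming from $\mathcal U$, taken over all $r\ge0$, form a compact set. Their total intersection index at fixed $r$ is therefore independent of $r$. It is zero for large $r$, because $\mathcal U$ is bounded.

At $r=0$ there is one zero for each $\Gamma_m\subset Y$ with $m\le m_0$. Near this zero, choose the representative with $\xi_m>0$. Up to positive factors, the section is

$$
\Big(m^2(\delta-\delta_m)+im(\omega-\omega_m),\ \big(\Lambda_l\,\xi_l^{\,l}\big)_{l\ne m}\Big),
$$

with every $\Lambda_l\ne0$ for $l\neq m$. Its local index is $\prod_{l\in J_0\setminus\{m\}}l>0$. Since $\Gamma_1\subset Y$, the total index is positive, a contradiction. ∎

### Biased 4-Cycles Do Admit Travelling Waves

The 4-cycle has no admissible angle, which is why no Hopf point was found in [6]. Its waves bifurcate from infinite speed instead.

**Theorem 7.** *Let $n=4$ and $a<0$. For every sufficiently large $L$ there is a balanced travelling wave of least period $L$. As $L\to\infty$,*

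$$
u_j=\frac14+\frac\epsilon2\cos\Big(\frac{2\pi(x+ct)}L-\frac{j\pi}2\Big)+O(\epsilon^2),
$$

$$
c\sim\frac{(2+a)L}{8\pi},\qquad\epsilon\sim\frac{4\pi}{(2+a)L}\sqrt{\frac{D\,[a^2+4(2+a)^2]}{|a|}} .
$$

*Proof.* Apply Lemma 4 with $\theta=\pi/2$ and $m=1$. Here $\lambda_1=i(2+a)$, $\lambda_2=-a$ and $E=a+2i(2+a)$. Equation (9) gives

$$
\delta=\frac{-a(2+a)^2}{a^2+4(2+a)^2}\,\epsilon^2+O(\epsilon^3),\qquad\omega=2+a+O(\epsilon^2).
$$

The leading coefficient is positive, so by continuity $\delta$ takes every small positive value. Now substitute $\delta=16\pi^2D/L^2$ and $c=\omega L/(8\pi)$. ∎

### The General Result

**Corollary 8.**

*(i) Equation (1) has a travelling wave if and only if $a<0$, or $a>0$ and $n\ge5$.*

*(ii) Suppose $a>0$ and $n\ge5$, or $a<0$ and $n$ is odd. A balanced $L$-periodic travelling wave exists if and only if $L>L_*$. When $L\le2L_*$, its least period is $L$.*

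*(iii) If $a<0$ and $n\ge6$ is even, a balanced $L$-periodic travelling wave exists for every $L>L_*/\sqrt{\cos(2\pi/n)}$, and for no $L\le L_*$.*

*Proof.* Non-existence is Proposition 3. For existence, apply Theorem 6 with $\theta=2\pi/n$ or $\theta=\pi-\pi/n$ in (ii), and with $\theta=\pi-2\pi/n$ in (iii). Use Theorem 7 when $n=4$. Finally, if $L\le2L_*$, a smaller period would be at most $L_*$, which Proposition 3 excludes. ∎

## 4. Ecological Niches and Frozen Waves

### 4.1 Every Frozen Wave Has Two Niches

**Theorem 9.** *Every positive stationary solution of (1) on $\Omega$ satisfies $u_{j+2}=u_j$ for all $j$. Consequently there are no frozen waves if $n$ is odd or $a\ge0$. If $n$ is even and $a<0$, the frozen waves are exactly the two-niche states given by non-constant stationary solutions of (4) with $|w|<1$.*

*Proof.* The common term $aC$ cancels when two species are compared. Green's identity and Picone's identity give, for all $j$ and $l$,

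$$
\int u_ju_{j+l}(g_{j+l}-g_j)=0,\qquad
\int u_j^2(g_j-g_{j+l})=D\int u_{j+l}^2\Big|\nabla\frac{u_j}{u_{j+l}}\Big|^2\ge0. \tag{10}
$$

Define

$$
M_l=\sum_j\int u_j^2u_{j+l},\qquad X=M_{-1}-M_1,\qquad S=\sum_j\int u_j(u_{j+1}-u_{j-1})^2 .
$$

We must show that $S=0$. Let $T=\sum_j\int u_{j-1}u_ju_{j+1}$, so that $S=M_1+M_{-1}-2T$. Summing the first identity in (10) with $l=1$ gives $(1+a)M_1+M_{-1}=(2+a)T$. Eliminating $T$,

$$
(2+a)S=aX. \tag{11}
$$

Summing the second identity gives

$$
(1+a)M_{-1}-M_1\ge(1+a)M_{l-1}-M_{l+1}\qquad\text{for all }l. \tag{12}
$$

*Case $a=0$.* Equation (11) gives $S=0$.

*Case $-1<a<0$.* Choose $l$ so that $M_{l+1}$ is the smallest of the moments. The right side of (12) is then at least $aM_{l+1}\ge aM_{-1}$. Hence $X\ge0$, and (11) gives $S=0$.

*Case $a>0$.* Here (11) gives $X\ge0$. Let

$$
R=M_0-M_{-1}=\frac13\sum_j\int(2u_{j+1}+u_j)(u_{j+1}-u_j)^2 .
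$$

Hölder's inequality gives $M_2\le M_0$. So (12) with $l=1$ yields $X\ge aR$. Direct expansion shows that

$$
3X=\sum_j\int u_j(u_{j+1}-u_{j-1})(u_{j+1}-2u_j+u_{j-1}).
$$

Also

$$
\sum_j\int u_j(u_{j+1}-2u_j+u_{j-1})^2\le2\sum_j\int(u_j+u_{j+1})(u_{j+1}-u_j)^2\le6R .
$$

By Cauchy–Schwarz, (11) and $R\le X/a$,

$$
9X^2\le6SR\le\frac{6X^2}{2+a}.
$$

Hence $X=0$, and so $S=0$.

Thus $u_{j+2}=u_j$ in every case. By Lemma 1 this applies to every frozen wave. For odd $n$ it forces $\mathbf u=\mathbf u^*$. For even $n$ it gives a stationary solution of (4), which satisfies $D\int|\nabla w|^2=-\frac an\int w^2(1-w^2)$. If $a\ge0$, then $w$ is constant. ∎

The proof of $u_{j+2}=u_j$ uses neither the simplex constraint nor the form of the common term $aC$. It therefore applies also to positive stationary states of the Lotka–Volterra model in [8].

We next show that travelling waves of bounded period cannot slow down to a frozen wave.

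**Lemma 10.** *Let $n$ be even and $a<0$. Consider $2\pi$-periodic travelling waves $\mathbf u^{(l)}$ with diffusion constants $D_l\to D>0$ and speeds $c_l\to0$. They cannot converge uniformly to a positive stationary solution.*

*Proof.* Suppose they converge to $\bar{\mathbf u}$. By Theorem 9, $\bar u_j=p(x)$ for odd $j$ and $\bar u_j=q(x)$ for even $j$.

No travelling wave is a two-niche state, because multiplying its scalar equation by $w'$ gives $c\langle w'^2\rangle=0$. So the differences $u^{(l)}_{j+2}-u^{(l)}_j$ do not all vanish. They are differences of two solutions, and so solve linear equations whose coefficients converge to those of the linearisation at $\bar{\mathbf u}$.

Normalise the differences in the supremum norm. A subsequence converges to some $\mathbf d\ne0$ with $\sum_{j\text{ odd}}d_j=\sum_{j\text{ even}}d_j=0$. These relations make the variation of $C$ vanish, so

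$$
Dd_j''+(\bar g_j-a\bar C)d_j+\bar u_j\big[(1+a)d_{j-1}-d_{j+1}\big]=0,
$$

where $\bar g_j$ and $\bar C$ are evaluated at $\bar{\mathbf u}$.

For $\varphi\in\Theta\cup\{0\}$, put $y_1=\sum_{j\text{ odd}}d_je^{ij\varphi}$ and $y_2=\sum_{j\text{ even}}d_je^{ij\varphi}$. Both vanish if $\sin\varphi=0$. Otherwise $\lambda=\lambda(\varphi)$ is not real, and

$$
Dy_1''+a(q-\bar C)y_1+\lambda py_2=0,\qquad Dy_2''+a(p-\bar C)y_2+\lambda qy_1=0. \tag{13}
$$

The functions $p$ and $q$ respectively solve these equations with $\lambda=0$. Multiplying by $\bar y_1$ and $\bar y_2$ and using Picone's identity gives

$$
\lambda\int p\,y_2\bar y_1=D\int p^2|(y_1/p)'|^2=:I_1,\qquad\lambda\int q\,y_1\bar y_2=D\int q^2|(y_2/q)'|^2=:I_2 .
$$

Now multiply the first equation in (13) by $\bar y_2$ and the conjugate of the second by $y_1$. Subtracting and integrating gives

$$
a\Big(\frac{I_2}\lambda-\frac{I_1}{\bar\lambda}\Big)+\lambda\int p|y_2|^2-\bar\lambda\int q|y_1|^2=0 .
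$$

Take imaginary parts and divide by $\operatorname{Im}\lambda$:

$$
\frac{|a|(I_1+I_2)}{|\lambda|^2}+\int p|y_2|^2+\int q|y_1|^2=0 .
$$

Hence $y_1=y_2=0$ for every $\varphi$. So $\mathbf d=0$, a contradiction. ∎

### 4.2 Frozen Waves from Seeded Niches

By (4), Conjecture 2 of [6] is a question about the Chafee–Infante problem [18]. The classical argument gives a sharp answer.

**Theorem 11.** *Let $n$ be even, and start (1) on a ring of length $L$ from the two-niche state $w=\sin kx$. If $a<0$ and $L>L_*$, the solution converges uniformly to the frozen wave*

$$
w=\sqrt{\frac{2\mu}{1+\mu}}\ \operatorname{sn}\Big(\frac{4K(\mu)x}{L}\,\Big|\,\mu\Big),\qquad\text{where}\quad\frac2\pi K(\mu)\sqrt{1+\mu}=\frac L{L_*}.
$$

*Here $\mu\in(0,1)$ is the elliptic parameter and $K$ is the complete elliptic integral of the first kind. In all other cases the solution converges uniformly to $\mathbf u^*$. For $L=2\pi$, the conjecture therefore holds exactly when $a<-nD$.*

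*Proof.* The solution is odd, so it solves (4) on $(0,L/2)$ with Dirichlet conditions.

Let $a<0$ and $L>L_*$. For small $\eta>0$, $\eta\sin kx$ is a subsolution, and $1$ is a supersolution. The solutions starting from them converge monotonically to positive stationary states $w_1\le w_2$. Green's identity gives $\int w_1w_2(w_2^2-w_1^2)=0$, so $w_1=w_2$. By comparison, all data between the two barriers converge to this state. The displayed function is stationary, by substitution, and lies between the barriers for small $\eta$. It is therefore the limit.

In the remaining cases,

$$
\tfrac12\tfrac d{dt}\langle w^2\rangle\le-\Big(Dk^2+\frac an\Big)\langle w^2\rangle+\frac an\langle w^4\rangle .
$$

The right side is at most $-Dk^2\langle w^2\rangle$ if $a\ge0$, and at most $-\frac{|a|}n\langle w^2\rangle^2$ if $a<0$. So $w\to0$ in $L^2$, and uniformly by parabolic smoothing. ∎

### 4.3 Random Starts

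Let $\Omega$ be a flat torus. Let $\mathcal X$ be the affine Banach space of continuous maps $\mathbf u:\Omega\to\mathbb R^n$ with $\sum_ju_j=1$. The simplex-valued maps have non-empty interior in $\mathcal X$. Theorem 9 lets us apply a scalar instability argument, of the kind used in [19, 20], to every frozen wave of the system.

**Theorem 12.** *Every frozen wave on $\Omega$ is linearly unstable. The set of initial data whose solutions converge uniformly to some frozen wave is meagre in $\mathcal X$. It is null for every Gaussian measure on $\mathcal X$ with full support.*

*Proof.* By Theorem 9, the linearisation at a frozen wave $\bar{\mathbf u}$ acts on two-niche perturbations as $D\nabla^2-\frac an(1-3w^2)$. This operator annihilates a non-zero partial derivative of $w$, which changes sign. Its principal eigenvalue is therefore positive.

Let $\Phi$ be the time-one map. The derivative $\Phi'(\bar{\mathbf u})$ is compact, and its spectral projection $P$ onto eigenvalues of modulus greater than $1$ is non-zero. Choose $\eta>0$ and an equivalent norm with $\|h\|=\max(\|Ph\|,\|(I-P)h\|)$ such that $\Phi'(\bar{\mathbf u})$ expands the range of $P$ by at least $1+4\eta$ and has norm at most $1+\eta$ on its kernel. Let $B$ be a closed ball about $\bar{\mathbf u}$ on which $\|\Phi'-\Phi'(\bar{\mathbf u})\|\le\eta$.

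Consider the open cone $\mathcal K=\{\|Ph\|>\|(I-P)h\|\}$. If two points of $B$ differ by an element of $\mathcal K$, so do their images, and their distance grows by a factor of at least $1+3\eta$. Let $W$ be the closed set of simplex-valued points whose iterates all stay in $B$. Then no two points of $W$ differ by an element of $\mathcal K$.

By separability, the interiors of countably many such balls cover all frozen waves. The data in the theorem therefore lie in countably many closed sets of the form $\Phi^{-m}(W)$.

Fix $\mathbf u_0\in\Phi^{-m}(W)$. The operator $(\Phi^m)'(\mathbf u_0)$ has dense range, by backward uniqueness for the adjoint linear parabolic system [21]. So it maps some $h$ into $\mathcal K$, and we may take $h$ in any prescribed dense subspace. By continuity of the derivative, there is a closed ball $B'$ about $\mathbf u_0$ such that each line parallel to $h$ meets $G=B'\cap\Phi^{-m}(W)$ at most once. The closed set $G$ is thus nowhere dense, and its translates $G+th$ are pairwise disjoint.

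For a Gaussian measure with full support, the Cameron–Martin space is dense, and translation by its elements preserves null sets [22]. Take $h$ in this space. Uncountably many disjoint sets cannot all have positive measure, so $G$ is null. Countably many sets $G$ cover $\Phi^{-m}(W)$, which completes the proof. ∎

Interfaces in the one-dimensional Allen–Cahn equation can move exponentially slowly [23]. This suggests that the niches obtained from random starts in [6] are long-lived transients.

## 5. Conclusion

The spatial biased Volterra lattice has periodic travelling waves exactly when its interior fixed point is linearly unstable. It can have frozen waves only in even cycles with negative bias. These always consist of two niches and are unstable on a torus. The two results are linked: the scarcity of stationary solutions is what keeps the waves moving far from their bifurcation point.

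Several questions remain. We have not addressed the stability of the travelling waves as solutions of (1). Theorem 6 gives a wave on each ring of length $L>L_\theta$, but we have not shown that $L$ is its least period when $L>2L_*$. The lower bound $L_*$ is proved only for balanced waves. For even $n$ and $a<0$, the exact shortest period of a travelling wave is still unknown.

## References

1. P. D. Taylor and L. B. Jonker, Evolutionary stable strategies and game dynamics, *Math. Biosci.* 40 (1978) 145.
2. J. Hofbauer and K. Sigmund, *Evolutionary Games and Population Dynamics*, Cambridge University Press, 1998.
3. G. T. Vickers, Spatial patterns and ESS's, *J. Theor. Biol.* 140 (1989) 129.
4. C. Griffin, R. Mummah and R. deForest, A finite population destroys a traveling wave in spatial replicator dynamics, *Chaos Solitons Fractals* 146 (2021) 110847.
5. C. Griffin, L. Feng and R. Wu, Spatial dynamics of higher order rock-paper-scissors and generalisations, arXiv:2312.16722.
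6. M. Visomirski and C. Griffin, Coherent structures and travelling waves in spatial replicators from a biased Volterra lattice, arXiv:2601.06314.
7. N. Kopell and L. N. Howard, Plane wave solutions to reaction-diffusion equations, *Stud. Appl. Math.* 52 (1973) 291.
8. C. M. Postlethwaite and A. M. Rucklidge, A trio of heteroclinic bifurcations arising from a model of spatially-extended Rock–Paper–Scissors, *Nonlinearity* 32 (2019) 1375.
9. G. Spadaro, G. Verzini and A. Zilio, Selection of the angular speed of rotating waves in segregated reaction-diffusion systems with asymmetric competition, arXiv:2606.28203.
10. G. Szabó and G. A. Sznaider, Phase transition and selection in a four-species cyclic Lotka–Volterra model, arXiv:q-bio/0310017.
11. L. Girardin and Q. Griette, A Liouville-type result for non-cooperative Fisher–KPP systems and nonlocal equations in cylinders, arXiv:1912.06389.
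12. R. Schwartz, A projectively natural flow for circle diffeomorphisms, *Invent. Math.* 110 (1992) 627.
13. P. Exner, E. M. Harrell and M. Loss, Optimal eigenvalues for some Laplacians and Schrödinger operators depending on curvature, *Oper. Theory Adv. Appl.* 108 (1999) 47.
14. J. Bernstein and T. Mettler, One-dimensional projective structures, convex curves and the ovals of Benguria & Loss, arXiv:1403.8000.
15. Yu. A. Kuznetsov, *Elements of Applied Bifurcation Theory*, 3rd ed., Springer, 2004.
16. J. C. Alexander and J. A. Yorke, Global bifurcations of periodic orbits, *Amer. J. Math.* 100 (1978) 263.
17. J. Ize and A. Vignoli, *Equivariant Degree Theory*, de Gruyter, 2003.
18. N. Chafee and E. F. Infante, A bifurcation problem for a nonlinear partial differential equation of parabolic type, *Appl. Anal.* 4 (1974) 17.
19. R. G. Casten and C. J. Holland, Instability results for reaction diffusion equations with Neumann boundary conditions, *J. Differential Equations* 27 (1978) 266.
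20. H. Matano, Asymptotic behavior and stability of solutions of semilinear diffusion equations, *Publ. RIMS* 15 (1979) 401.
21. J.-L. Lions and B. Malgrange, Sur l'unicité rétrograde dans les problèmes mixtes paraboliques, *Math. Scand.* 8 (1960) 277.
22. V. I. Bogachev, *Gaussian Measures*, American Mathematical Society, 1998.
23. J. Carr and R. L. Pego, Metastable patterns in solutions of $u_t=\epsilon^2u_{xx}-f(u)$, *Comm. Pure Appl. Math.* 42 (1989) 523.
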